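# A short proof of the chain rule for pointwise Lipschitz mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolář and Maleva proved an almost everywhere chain rule for Hadamard derivatives of arbitrary mappings between subsets of Banach spaces, at the points where the mappings are Lipschitz. We give a short, self-contained proof of their full theorem. The admissible directions are read off from the periods of one real function, the upper derivative of the distance to a graph. They form the kernel of an explicit seminorm, so linearity, closedness and Borel measurability are immediate.

## 1. The theorem

### Definitions

We use the definitions of [KM]. All spaces are real Banach spaces, and limits as $t\to0$ are two-sided. RNP stands for the Radon–Nikodým property.

Let $f\colon E\subset Y\to Z$ and $y\in E$. The map $f$ is *Lipschitz at $y$* if $\|f(y')-f(y)\|\le C\|y'-y\|$ for some $C$ and all $y'\in E$ near $y$. The set of such points is denoted by $\operatorname{domLip}f$.

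A vector $z$ is *a Hadamard derivative* of $f$ at $y$ in the direction $v$ if
$$
\frac{f(y+t_kv_k)-f(y)}{t_k}\to z
\quad\text{whenever}\quad 0\ne t_k\to0,\quad v_k\to v,\quad y+t_kv_k\in E .
$$
If at least one such pair of sequences exists, then $z$ is unique, and we say that $f'(y;v)$ *exists* and equals $z$. The map $f$ is *Hadamard differentiable at $y$* if there is a bounded linear $A\colon Y\to Z$ such that, for every $v$, the vector $Av$ is a Hadamard derivative at $y$ in the direction $v$.

For a separable space $T$, let $\mathcal L_1(T)$ be the $\sigma$-ideal generated by the sets of points of Hadamard non-differentiability of Lipschitz maps from subsets of $T$ into spaces with the RNP. We call its members *null*. By [P, Theorem 4.2] this ideal is proper, and in finite dimensions its members are Lebesgue null. These two facts give the theorem its meaning, but are not used in the proof.

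A *test map* into $X$ is a Lipschitz map $g\colon G\subset T\to X$, where $T$ is separable and $G$ is an arbitrary subset. Given $P\subset X$, we call $D\subset P\times X$ a *dominating field over $P$* if:

1. $D$ is relatively Borel in $P\times X$;
2. each section $D_x=\{u:(x,u)\in D\}$, $x\in P$, is a closed linear subspace of $X$;
3. for every test map $g\colon G\subset T\to X$ there is a null set $N\subset T$ such that $g'(s;e)\in D_{g(s)}$ whenever $s\in g^{-1}(P)\setminus N$, $e\in T$ and $g'(s;e)$ exists.

In [KM] this is called a relatively Borel, linearly $\mathcal L_1$-dominating set. Testing with the identity shows that $D_x=X$ for all $x\in P$ outside a null set.

**Theorem 1.** *Let $X$ be separable and let $Y,Z$ have the RNP. Let $h\colon E_X\subset X\to Y$ and $f\colon E_Y\subset Y\to Z$ be arbitrary mappings, and put*
$$
H=\operatorname{domLip}h\cap h^{-1}(\operatorname{domLip}f).
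$$
*There is a dominating field $D$ over $H$ such that, for every $(x,u)\in D$, the three derivatives below exist and*
$$
(f\circ h)'(x;u)=f'\bigl(h(x);h'(x;u)\bigr).
$$
*Both $h'(x;u)$ and $(f\circ h)'(x;u)$ are linear and continuous in $u\in D_x$, and Borel in $(x,u)\in D$.*

### Previous results

Ambrosio and Dal Maso [AD] proved a finite-dimensional chain rule in which the Lipschitz outer map is differentiated along subspaces that depend on the inner map. Maleva and Preiss [MP] showed that the subspaces can be chosen independently of the inner map. They treated everywhere defined Lipschitz maps from separable spaces into spaces with the RNP. For related work on differentiability with respect to measures, see [AM] and [CES].

Theorem 1 is the main theorem of Kolář and Maleva [KM, Theorem 2.10], where $Y$ is also assumed separable. Theirs is the only previous proof I know of. It extends the method of [MP] and runs through Sections 3 and 5–11 of [KM]. It uses approximate Hadamard derived sets, admissible families of Lipschitz functions on the target, and extensions of both the map and these families using a larger target space. Linearity, closedness, domination and measurability each require a separate argument. The chain rule then comes from a calculus for composing derivative assignments.

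### What is new

The contribution of this paper is the proof, which needs none of that apparatus. It makes two changes.

- **One explicit seminorm replaces the derived sets.** It is built from the distance to the graph of a Lipschitz map, and its kernel is the required subspace (Proposition 3). The map is never extended, and arbitrary domains need no extra work.
- **No derivative assignments are composed.** We apply the construction to the pair $(h,f\circ h)$. A tangent vector to its graph gives all three derivatives at once. This is also why $Y$ need not be separable.

No result of [KM] or [MP] is used. About the RNP we need only that $\mathbb R$ has it and that it passes to closed subspaces, finite products and equivalent norms. These facts are immediate from its characterisation by almost everywhere differentiability of Lipschitz curves [BL, Chapter 5].

Three ideas are borrowed. Selecting a direction $u$ by comparing the behaviour of a map in the directions $v$ and $v+u$ comes from [MP]. Discarding the porosity points of countably many sets on which an estimate holds uniformly is a device of Preiss and Zajíček [PZ], also used in [MP] and [KM]. Lemma 4 is the usual reduction in Stepanov-type theorems; compare [MZ] and [KM, Section 10].

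Sections 2 and 3 contain the whole proof. Section 4 deduces the companion results of [KM].

## 2. Tangents to a Lipschitz graph

**Lemma 2.** *Let $B$ be a subset of a separable space $T$. There is a null set $N_B$ such that, for every $s\in B\setminus N_B$ and every $e\in T$, there are points $s_t\in B$ with $s_t=s+te+o(t)$.*

*Proof.* Assume $B\neq\emptyset$. Let $N_B$ be the set where the Lipschitz function $\operatorname{dist}(\cdot,B)$ is not Hadamard differentiable. At $s\in B\setminus N_B$ this function has a minimum, so its derivative vanishes and $\operatorname{dist}(s+te,B)=o(t)$. Choose $s_t\in B$ realising this distance up to $t^2$. ∎

**Proposition 3.** *Let $X$ be separable, let $V$ have the RNP, and let $\varphi\colon P\subset X\to V$ be Lipschitz. There are a dominating field $D$ over $P$ and bounded linear maps $\Lambda_x\colon D_x\to V$, with $(x,u)\mapsto\Lambda_xu$ Borel on $D$, such that for every $(x,u)\in D$ there are points $x_t\in P$ satisfying*
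$$
x_t=x+tu+o(t),\qquad \varphi(x_t)=\varphi(x)+t\Lambda_xu+o(t). \tag{1}
$$

*Proof.* Assume $P\ne\emptyset$. Replacing $V$ by the closed span of $\varphi(P)$ and rescaling its norm, we may assume that $V$ is separable and $\varphi$ is $1$-Lipschitz. Give $W=X\times V$ the norm $\|(u,z)\|=\|u\|+\|z\|$. Put $\gamma(x)=(x,\varphi(x))$, and let $d\colon W\to[0,\infty)$ be the distance to the graph $\gamma(P)$.

For $x\in P$, $w\in W$ and $u\in X$, define
$$
\rho_x(w)=\limsup_{t\to0}\frac{d(\gamma(x)+tw)}{|t|},
$$
$$
q_x(w)=\sup_{v\in W}|\rho_x(v+w)-\rho_x(v)|,
\qquad
p_x(u)=\inf_{z\in V}q_x(u,z),
$$
and let
$$
D=\{(x,u)\in P\times X:\ p_x(u)=0\}.
$$
The zeros of $\rho_x$ are the two-sided tangent vectors to the graph, and they need not form a linear space. We therefore keep only the *periods* of $\rho_x$, which are the zeros of $q_x$.

**Step 1: $D$ is Borel and its sections are closed subspaces.** The function $d$ is $1$-Lipschitz and vanishes at $\gamma(x)$. Hence $\rho_x$ is finite and $1$-Lipschitz, and $\rho_x(\lambda w)=|\lambda|\rho_x(w)$.

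It follows that $q_x$ is a seminorm. Subadditivity comes from the triangle inequality, and homogeneity from substituting $\lambda v$ for $v$. Taking $v=0$ for the lower bound, we also have
$$
\rho_x(w)\le q_x(w)\le\|w\|. \tag{2}
$$
So its quotient $p_x$ is a seminorm with $p_x(u)\le\|u\|$, and $D_x=\ker p_x$ is a closed subspace.

By continuity, the upper limit may be taken over rational $t$, and the supremum and infimum over fixed countable dense subsets of $W$ and $V$. Thus $\rho$, $q$ and $p$ are jointly Borel in their two variables, and $D$ is Borel in $P\times X$.

**Step 2: the maps $\Lambda_x$.** For $x,x'\in P$ and $z\in V$ we have
$$
\|x-x'\|+\|\varphi(x)+z-\varphi(x')\|\ge\|z\|,
$$
because $\varphi$ is $1$-Lipschitz. That is, $d(\gamma(x)+(0,z))\ge\|z\|$. So $\rho_x(0,z)\ge\|z\|$, and (2) gives $q_x(0,z)=\|z\|$.

Let $u\in D_x$, and choose $z_k$ with $q_x(u,z_k)\to0$. Since
$$
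\|z_k-z_l\|=q_x(0,z_k-z_l)\le q_x(u,z_k)+q_x(u,z_l),
$$
the sequence converges to a vector $\Lambda_xu$ with $q_x(u,\Lambda_xu)=0$. Consequently
$$
q_x(u,z)=q_x(0,z-\Lambda_xu)=\|z-\Lambda_xu\|\qquad\text{for all }z\in V. \tag{3}
$$

By (3), the graph of $\Lambda_x$ is the linear space $\ker q_x$, so $\Lambda_x$ is linear. Taking $z=0$ gives $\|\Lambda_xu\|\le\|u\|$. Also by (3), preimages of balls under $(x,u)\mapsto\Lambda_xu$ are Borel. As $V$ is separable, this map is Borel.

Finally, $\rho_x(u,\Lambda_xu)=0$ by (2), so $d\bigl(\gamma(x)+t(u,\Lambda_xu)\bigr)=o(t)$. Points $\gamma(x_t)$ realising this distance up to $t^2$ satisfy (1).

**Step 3: domination.** Let $g\colon G\subset T\to X$ be a test map, and put $\psi=\gamma\circ g$ on $g^{-1}(P)$. Fix a countable dense set $Q\subset W$. For $v\in Q$ and rational $c,r>0$, let
$$
B(v,c,r)=\{s\in g^{-1}(P):\ d(\psi(s)+tv)\le c|t|\ \text{ whenever } |t|<r\}.
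$$
Let $N$ be the union of the countably many sets $N_{B(v,c,r)}$ from Lemma 2 and the set where the Lipschitz map $\varphi\circ g\colon g^{-1}(P)\to V$ is not Hadamard differentiable. Then $N$ is null.

Suppose that $s\in g^{-1}(P)\setminus N$ and that $u=g'(s;e)$ exists. Let $z$ be a Hadamard derivative of $\varphi\circ g$ at $s$ in the direction $e$. Put $x=g(s)$ and $w=(u,z)$. We show that $w$ is a period of $\rho_x$.

Take $v\in Q$ and a rational $c>\rho_x(v)$. Then $s\in B(v,c,r)$ for some rational $r>0$. Lemma 2 gives points $s_t\in B(v,c,r)$ with $s_t=s+te+o(t)$. By the definition of Hadamard derivatives, $\psi(s_t)=\gamma(x)+tw+o(t)$. Therefore
$$
d\bigl(\gamma(x)+t(v\pm w)\bigr)\le d\bigl(\psi(s_{\pm t})+tv\bigr)+o(t)\le c|t|+o(t).
$$
Letting $c\downarrow\rho_x(v)$ gives $\rho_x(v\pm w)\le\rho_x(v)$ for $v\in Q$, and by continuity for all $v\in W$. Hence
$$
\rho_x(v)=\rho_x\bigl((v+w)-w\bigr)\le\rho_x(v+w)\le\rho_x(v)\qquad\text{for all }v\in W.
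$$
Thus $q_x(w)=0$, and so $u\in D_x$. ∎

## 3. Proof of Theorem 1

For a map $f\colon E\subset Y\to Z$ and an integer $n\ge1$, let $L_n(f)$ be the set of $y\in E$ such that $\|f(y)\|\le n$ and
$$
\|f(y')-f(y)\|\le n\|y'-y\|\quad\text{for all }y'\in E\text{ with }\|y'-y\|<1/n. \tag{4}
$$
These sets increase with $n$, and their union is $\operatorname{domLip}f$.

**Lemma 4.**

(a) *The set $L_n(f)$ is relatively closed in $E$, and $f$ is Lipschitz on it.*

(b) *Suppose that $y,y_t\in L_n(f)$, $y_t=y+tv+o(t)$ and $f(y_t)=f(y)+tz+o(t)$. Then $f'(y;v)$ exists and equals $z$.*

*Proof.* (a) The constant $2n^2$ works: use (4) for points at distance less than $1/n$, and the bound $\|f\|\le n$ for the others. If $L_n(f)\ni y_k\to y\in E$, then (4) at $y_k$ gives $f(y_k)\to f(y)$. Both defining inequalities now pass to the limit.

(b) Let $0\ne t_k\to0$, $v_k\to v$ and $y+t_kv_k\in E$. The points $y_t$ show that such sequences exist. For large $k$, (4) at the point $y_{t_k}$ gives
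$$
\|f(y+t_kv_k)-f(y_{t_k})\|\le n\|y+t_kv_k-y_{t_k}\|=o(t_k).
$$
Hence $f(y+t_kv_k)=f(y)+t_kz+o(t_k)$. ∎

*Proof of Theorem 1.* The map $f\circ h$, defined on $h^{-1}(E_Y)$, is Lipschitz at every point of $H$. So the sets
$$
H_n=L_n(h)\cap h^{-1}(L_n(f))\cap L_n(f\circ h)
$$
increase to $H$. They are relatively closed in $H$, by Lemma 4(a) and the continuity of $h|_H$. Thus $P_1=H_1$ and $P_n=H_n\setminus H_{n-1}$, $n\ge2$, form a relatively Borel partition of $H$.

The map $(h,f\circ h)\colon P_n\to Y\times Z$ is Lipschitz. Proposition 3 gives a dominating field $D^n$ over $P_n$ and maps $\Lambda_x$ for $x\in P_n$. Since null sets form a $\sigma$-ideal, $D=\bigcup_nD^n$ is a dominating field over $H$.

Let $(x,u)\in D^n$ and write $\Lambda_xu=(v,z)$. By (1), there are $x_t\in P_n\subset H_n$ with
$$
x_t=x+tu+o(t),\qquad h(x_t)=h(x)+tv+o(t),\qquad f(h(x_t))=f(h(x))+tz+o(t).
$$
Apply Lemma 4(b) to $h$ and to $f\circ h$ along the points $x_t$, and to $f$ along the points $h(x_t)$. This gives
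$$
h'(x;u)=v,\qquad (f\circ h)'(x;u)=z,\qquad f'(h(x);v)=z,
$$
which is the chain rule. Linearity, continuity and Borel measurability of $v$ and $z$ are inherited from $\Lambda$. ∎

## 4. The companion results

Taking $f$ to be the identity of $Y$ in Theorem 1 gives the strengthened Rademacher–Stepanov theorem [KM, Theorem 2.7]. Taking $\varphi=0$ in Proposition 3 gives a dominating field of directions in which an arbitrary set $P$ is not porous, which is [KM, Corollary 2.9].

The next statement contains the iterated chain rule [KM, Theorem 11.11].

**Corollary 5.** *Let $m\ge2$, let $X_0$ be separable, and let $X_1,\dots,X_m$ have the RNP. Let $f_i\colon E_i\subset X_{i-1}\to X_i$ be arbitrary maps, and put $F_0=\mathrm{id}$ and $F_i=f_i\circ F_{i-1}$. Let $H$ be the set of $x$ such that $F_{i-1}(x)$ is defined and lies in $\operatorname{domLip}f_i$ for all $1\le i\le m$. There is a dominating field $D$ over $H$ on which*
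$$
F_i'(x;u)=f_i'\bigl(F_{i-1}(x);F_{i-1}'(x;u)\bigr),\qquad 2\le i\le m.
$$
*Each $F_i'(x;\cdot)$ is linear and continuous on $D_x$.*

*Proof.* For $2\le i\le m$, Theorem 1 applied to $F_{i-1}$ and $f_i$ gives a dominating field over a superset of $H$. Intersect these fields with each other and with $H\times X_0$. ∎

The last statement is [KM, Corollary 2.11].

**Corollary 6.** *Let $X$ be separable, let $Y$ have the RNP, and let $h\colon E\subset X\to Y$ be arbitrary. Let $S$ be a dominating field over $F\subset Y$, and put $H=\operatorname{domLip}h\cap h^{-1}(F)$. There is a dominating field $D^*$ over $H$ on which $h'(x;u)$ exists, is linear and continuous in $u$, and lies in $S_{h(x)}$.*

*Proof.* Take $D$ from Theorem 1 with $f=\mathrm{id}_Y$, and put
$$
D^*=\{(x,u)\in D:\ x\in H,\ (h(x),h'(x;u))\in S\}.
$$
Both $h(x)$ and $h'(x;u)$ are Borel on $D$. By (1), they take values in the closed span of $h(\operatorname{domLip}h)$, which is separable. So the pair is a Borel map, and $D^*$ is Borel in $H\times X$. Each section $D^*_x$ is the preimage of $S_{h(x)}$ under a bounded linear map on $D_x$, and so is a closed subspace.

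Let $g$ be a test map into $X$. Put $G_n=g^{-1}(L_n(h))$ and $g_n=h\circ g|_{G_n}$, so that each $g_n$ is a test map into $Y$. Discard the exceptional set of $g$ for $D$, those of all the $g_n$ for $S$, and all the sets $N_{G_n}$ from Lemma 2.

Let $s$ be a remaining point with $x=g(s)\in H$, and suppose that $u=g'(s;e)$ exists. Then $(x,u)\in D$, so $h'(x;u)$ exists. Choose $n$ with $s\in G_n$. By Lemma 2 there are sequences $0\ne t_k\to0$ and $e_k\to e$ with $s+t_ke_k\in G_n$. For any such sequences, $g(s+t_ke_k)=x+t_ku_k$ with $u_k\to u$, so the difference quotients of $g_n$ tend to $h'(x;u)$. Hence $h'(x;u)=g_n'(s;e)\in S_{h(x)}$, and $(x,u)\in D^*$. ∎

**Remark.** Suppose that $P=X$ in Proposition 3 and that the test map is defined on all of $T$. The set $N$ in Step 3 then comes from countably many Lipschitz maps defined on all of $T$, for which Hadamard and Gâteaux differentiability agree. So $N$ belongs to the possibly smaller $\sigma$-ideal $\mathcal L$ used in [MP]. Thus the same proof also gives the existence of the Borel complete derivative assignments of Maleva and Preiss.
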